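\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\Norm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rec}{rec}
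\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Open homomorphisms of metabelian Galois groups]{On open homomorphisms between metabelian Galois groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Uchida's conjecture on open homomorphisms of Galois groups at the smallest solvable depth at which it can hold. We prove that an open homomorphism from the maximal metabelian Galois group of a number field $K$ to that of a number field $L$ is induced on abelianizations by a unique embedding $L\hookrightarrow K$, provided that it is compatible with the cyclotomic characters. If $L$ has a complex place, it suffices that it respect the cyclotomic $\Z_p$-extensions. For such $L$ we show that this condition is automatic when $K\simeq L$, when $K$ has prime degree or doubly transitive Galois group and, granting the algebraic independence of $p$-adic logarithms, for every $K$.
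\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SectionIntroduction}

Let $K$ and $L$ be number fields, let $\cG_K$ and $\cG_L$ be the Galois groups of their maximal metabelian extensions, and let
\[
\alpha:\cG_K\longrightarrow \cG_L
\]
be a continuous homomorphism with open image. Our aim is to recover from $\alpha$ an embedding of $L$ in $K$.

For absolute Galois groups, and more generally for Galois groups of solvably closed extensions, Uchida \cite{Uc} conjectured in 1981 that every open homomorphism comes from an embedding of fields. He proved this for $K=\Q$, and for general $K$ under a condition on decomposition groups. Hoshi \cite{Ho} proved it for homomorphisms compatible with the cyclotomic characters, and a proof of the full conjecture appeared recently in \cite{OAI}.

It is natural to ask how much of the Galois group is needed. The abelianization is not enough, since it does not even determine the field \cite{AS}. Sa\"idi and Tamagawa \cite{ST} showed that the maximal $3$-step solvable quotient does determine it. Open homomorphisms between $m$-step solvable quotients have been studied by Corato and Sa\"idi \cite{CS}, by Mao and Sa\"idi \cite{MS} under Hoshi's hypothesis, and by Mao \cite{Ma}, who shows that this hypothesis is automatic for $m=4$. To our knowledge, none of these works applies to a homomorphism that is only given for $m=2$. At that depth the local theory attached to a prime number $p$ controls only the $p$-primary part of a decomposition group. A priori, different values of $p$ then give unrelated correspondences between the primes of $K$ and of $L$, possibly with infinite fibres.

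We need some notation to state our results. For a number field $F$ put $A_F=\Gal(F^{\ab}/F)$, and let $\chi_F:A_F\to\hat\Z^\times$ be the cyclotomic character. Write $\chi_{F,p}$ for its component in $\Z_p^\times$ and set $\lambda_{F,p}=\log_p\circ\chi_{F,p}$, so that $\lambda_{F,p}$ cuts out the cyclotomic $\Z_p$-extension of $F$. An embedding $j:L\hookrightarrow K$ induces a map $j^*:A_K\to A_L$, and $\alpha$ induces a map
\[
\ba:A_K\longrightarrow A_L .
\]
We shall work under one of the following hypotheses:
\begin{enumerate}
\item[(A1)] $\alpha$ is compatible with the cyclotomic characters, i.e.\ $\chi_L\circ\ba=\chi_K$;
\item[(A2)] $L$ has a complex place and $\alpha$ respects the cyclotomic $\Z_p$-extensions, i.e.\ $\lambda_{L,p}\circ\ba\in\Q_p\cdot\lambda_{K,p}$ for every $p$.
\end{enumerate}
Both conditions on $\alpha$ hold when $\ba=j^*$.

\begin{theorem}\label{main1}
Assume either (A1) or (A2). Then there is a unique embedding $j:L\hookrightarrow K$ such that $\ba=j^*$.
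\end{theorem}

Thus Hoshi's criterion holds at depth two for all number fields. The conclusion has to be stated for $\ba$, since $\alpha$ itself need not come from a map of fields (Remark \ref{sharp}).

Our second result removes the hypothesis on $\alpha$. Its last case depends on the following statement, known as the weak $p$-adic Schanuel conjecture:
\begin{enumerate}
\item[(S)] for every $p$, any $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are algebraically independent.
\end{enumerate}

\begin{theorem}\label{main2}
Assume that $L$ has a complex place and that one of the following holds:
\begin{enumerate}
\item $K\simeq L$;
\item $[K:\Q]$ is prime, or $G_\Q$ acts doubly transitively on the embeddings of $K$ in $\bar\Q$;
\item statement (S) is true.
\end{enumerate}
Then for every open homomorphism $\alpha:\cG_K\to\cG_L$ there is a unique embedding $j:L\hookrightarrow K$ such that $\ba=j^*$.
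\end{theorem}

A proof of (S) has recently been announced; see the account in \cite{Fe}. We have not verified it, and we keep (S) as a hypothesis. It is used only in case (3). When $L$ is totally real we do not know whether (A1) can be dropped.

The proof goes as follows. For each $p$ we pull back Kummer classes along $\alpha$ and read off from their ramification a correspondence between primes. Class field theory expresses Frobenius elements in $\Z_p$-extensions through $p$-adic logarithms of $S$-units, and a theorem of Waldschmidt then bounds the fibres of the correspondence uniformly in $p$. This bound, together with Dirichlet's unit theorem for twists by characters of order prime to $p$, ties the different values of $p$ together. Letting $p$ vary shows that residue characteristics are preserved, and Chebotarev's theorem produces the embedding.

\section{Frobenius elements in $\Z_p$-extensions}\label{SectionFrobenius}

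In this section $F$ is any number field. By a prime of $F$ we mean a finite prime. We say that $v$ has \emph{degree one} if $F_v=\Q_\ell$, and we denote by $I_v\subset D_v\subset A_F$ its inertia and decomposition groups. Profinite abelian groups are written multiplicatively. If $B$ is such a group, $B(p)$ is its $p$-primary part and $B^n$ is its subgroup of $n$th powers.

We recall the Grunwald--Wang theorem \cite[Ch.~X, Theorem 5]{AT}. Characters of finite order of $F_v^\times$, given at finitely many primes, are the local components of a character of finite order of $A_F$. If they have order dividing $p^n$ and none of the primes divides $p$, the global character may be taken of order dividing $p^n$.

\begin{lemma}\label{independence}
The product of finitely many groups $D_v\subset A_F$, for distinct $v$, is direct. The group $D_v(p)$ is a finitely generated $\Z_p$-module, of rank $1$ if $v\nmid p$ and of rank at least $2$ if $v\mid p$.
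\end{lemma}
\begin{proof}
By the first assertion of the Grunwald--Wang theorem, a finite product of profinite completions $\widehat{F_v^\times}$ injects into $A_F$.
\end{proof}

\begin{lemma}\label{uniqueness}
Let $j_1,j_2:L\hookrightarrow F$ be embeddings such that $(j_1^*)^n=(j_2^*)^n$ for some $n\geq1$. Then $j_1=j_2$.
\end{lemma}
\begin{proof}
Let $v$ be a prime of $F$ of degree one. The group $j_i^*(D_v)^n$ is an infinite subgroup of $D_{j_i^{-1}v}$, so $j_1^{-1}v=j_2^{-1}v$ by Lemma \ref{independence}. The two resulting embeddings of $L$ in $F_v=\Q_\ell$ induce the same prime, hence they are equal.
\end{proof}

Fix $p$ and an embedding $\bar\Q\subset\bar\Q_p$. Let $\tilde F$ be the compositum of the $\Z_p$-extensions of $F$ and put
\[
Y_F=\Gal(\tilde F/F)\otimes_{\Z_p}\bar\Q_p .
\]
We have $\dim Y_F\geq2$ if $F$ has a complex place. For $v\nmid p$ let $y_v\in Y_F$ be the Frobenius element. We view $\lambda_{F,p}$ as a linear form on $Y_F$, and then $\lambda_{F,p}(y_v)=\log_p\Norm v\neq0$. By Chebotarev's theorem the $y_v$ span $Y_F$, even after removing finitely many of them.

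Let $\Sigma_F=\Hom(F,\bar\Q)$, and put $\Log x=(\log_p\tau x)_{\tau\in\Sigma_F}$ for $x\in F^\times$. The Artin map on the units above $p$ gives, after a choice of sign, a surjective linear map $\rec:\bar\Q_p^{\Sigma_F}\to Y_F$ such that
\begin{equation}\label{cft}
\rec(\Log x)=\sum_v\ord_v(x)\,y_v\qquad\text{for all $x\in F^\times$ prime to $p$.}
\end{equation}

\begin{definition}
Let $F'\subset\bar\Q$ be the Galois closure of $F$. The \emph{type} of a prime $v$ of $F$ is the subspace $U_v\subset\Q^{\Sigma_F}$ spanned by the vectors $(\ord_\fP(\tau v))_\tau$, where $\fP$ runs over the primes of $F'$. For a subspace $U\subset\Q^{\Sigma_F}$ put $Z_U=\rec(U\otimes\bar\Q_p)\subset Y_F$.
\end{definition}

Each of these vectors is a multiple of a vector with entries in $\{0,1\}$, so there are only finitely many types. A type is stable under $G_\Q$ and contains $(1,\dots,1)$. If $v$ has degree one, then each $\fP$ of the same residue characteristic divides $\tau v$ for exactly one $\tau$, so $U_v=\Q^{\Sigma_F}$.

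Let $\ell$ be the residue characteristic of $v$. Choose a $\Gal(F'/\Q)$-equivariant section of the map from $\cO_{F'}[1/\ell]^\times\otimes\Q$ onto the space of rational divisors supported above $\ell$. Applying it to $v$ and clearing denominators, we obtain a generator $\pi_v\in F^\times$ of a positive power of $v$ with the following property: $\prod_\tau(\tau\pi_v)^{n_\tau}$ is a root of unity whenever $\prod_\tau(\tau v)^{n_\tau}=(1)$. The last condition says that $(n_\tau)$ is orthogonal to $U_v$. Hence
\begin{equation}\label{logintype}
\Log\pi_v\in U_v\otimes\bar\Q_p .
\end{equation}

We use the following case of Waldschmidt's theorem \cite[Th\'eor\`eme 2.1.p]{Wa}.

\begin{theorem}\label{waldschmidt}
Consider a $u\times n$ matrix whose entries are $p$-adic logarithms of algebraic numbers and are linearly independent over $\Q$. Its rank is at least $un/(u+n)$.
\end{theorem}

The application of this theorem to primes which split in $\Z_p$-extensions goes back to Emsalem \cite{Em}. We need it in a form which is uniform in $p$.

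\begin{proposition}\label{span}
Let $U$ be a type. Then $y_v\in Z_U$ for every $v\nmid p$ of type $U$. If $T$ is a set of more than $[F:\Q]^3$ such primes, the elements $y_v$ with $v\in T$ span $Z_U$.
\end{proposition}
\begin{proof}
The first assertion follows from \eqref{cft} and \eqref{logintype}. Put $u=\dim U$ and $n=[F:\Q]^2$, and choose $v_1,\dots,v_n\in T$ with distinct residue characteristics. Choose $\Sigma'\subset\Sigma_F$ such that the projection $U\to\Q^{\Sigma'}$ is bijective. For each $i$ the ideals $\tau v_i$, $\tau\in\Sigma'$, are multiplicatively independent. Hence the $un$ numbers $\tau\pi_{v_i}$ are multiplicatively independent, and they are prime to $p$. Their logarithms are therefore linearly independent over $\Q$. Since $n>u(u-1)$, Theorem \ref{waldschmidt} shows that the matrix $(\log_p\tau\pi_{v_i})$ has rank $u$. So the vectors $\Log\pi_{v_i}$ span $U\otimes\bar\Q_p$, and we conclude by \eqref{cft}.
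\end{proof}

\section{Linked primes}\label{SectionLinked}

We keep the notation of \S\ref{SectionIntroduction}, and we put $d=[K:\Q]$. In this section $\alpha$ is an arbitrary open homomorphism, which we also regard as a map on $G_K$. The letters $v$ and $q$ denote primes of $K$ and of $L$, respectively. Fix a prime number $p$ and set
\[
\eta_p=(\chi_{L,p}\circ\ba)\cdot\chi_{K,p}^{-1}:A_K\longrightarrow\Z_p^\times .
\]
We attach to each $v\nmid p$ a function on $(L^{\ab})^\times$ and show that, if it is nonzero, it is supported at a single prime $q$. We then count the primes $q$ which arise in this way.

\subsection{The function attached to a prime of $K$}
Let $M$ be the kernel of $\cG_L\to A_L$. After choosing a basis of $\Z_p(1)$, Kummer theory over $L^{\ab}$ gives a pairing $\langle\ ,\ \rangle:M\times(L^{\ab})^\times\to\Z_p$ with
\[
\langle\gamma m\gamma^{-1},\gamma x\rangle=\chi_{L,p}(\gamma)\langle m,x\rangle\qquad(\gamma\in\cG_L).
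\]
For $v\nmid p$ choose inertia and decomposition groups $J_v\subset G_v\subset G_K$, and let $t_v:J_v\twoheadrightarrow\Z_p$ be the tame character. Its kernel has order prime to $p$, and $t_v(g\tau g^{-1})=\chi_{K,p}(g)t_v(\tau)$ for $g\in G_v$. The group $J_v'=J_v\cap\alpha^{-1}(M)$ contains the commutator subgroup of $G_v$, so $t_v(J_v')$ is open in $\Z_p$.

\begin{definition}
Let $w_v:(L^{\ab})^\times\to\Q_p$ be the homomorphism determined by
\[
\langle\alpha(\tau),x\rangle=w_v(x)\,t_v(\tau)\qquad\text{for all }\tau\in J_v'.
\]
\end{definition}

The image of $w_v$ is bounded, and the two equivariance formulas above give
\begin{equation}\label{equivariance}
w_v(\ba(g)x)=\eta_p(g)\,w_v(x)\qquad\text{for all }g\in D_v .
\end{equation}

The next proof uses the local-global principle for Brauer groups, in the spirit of Neukirch's characterization of decomposition groups \cite{Ne}.

\begin{proposition}\label{local}
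Let $v\nmid p$ and suppose that $w_v\neq0$.
\begin{enumerate}
\item The group $\eta_p(D_v)$ is finite.
\item There is a unique prime $q$ of $L$ such that $\ba(D_v)(p)$ and $D_q(p)$ are commensurable, and $q\nmid p$.
\item If $x\in(L^{\ab})^\times$ is a unit at all primes above $q$, then $w_v(x)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x$ be any element with $w_v(x)\neq0$. By \eqref{equivariance}, $\eta_p$ is trivial on the open subgroup of $D_v$ which fixes $x$. This proves (1). It follows that $\lambda_{L,p}\circ\ba=\lambda_{K,p}$ on $D_v$, so $\ba(D_v)(p)$ has rank one. Choose an open subgroup $H\simeq\Z_p$ of it which fixes $x$ and leaves $w_v$ invariant.

Let $E\subset L^{\ab}$ be the fixed field of $H$, and let $E_n$ be the extension of degree $p^n$ of $E$ in $L^{\ab}$. We have $w_v(\Norm_{E_n/E}y)=p^nw_v(y)$ for $y\in E_n^\times$. As $w_v$ is bounded, for any given $k\geq1$ the element $x^k$ is not a norm from $E_n$ when $n$ is large. In other words, the classes $\beta_n\in\Br(E)$ of the cyclic algebras attached to $E_n/E$ and $x$ have unbounded $p$-power order.

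The group $\Br(E)$ injects into $\prod_\fQ\Br(E_\fQ)$, where $\fQ$ runs over the places of $E$ and $E_\fQ$ is the union of the completions of the number fields in $E$. This follows from the case of number fields by compactness. The field $E$ has no real place, because $L^{\ab}$ has none and $H$ is torsion-free. Suppose that some $\beta_n$ is nonzero at a prime $\fQ$ above $q$. Then $p^\infty$ does not divide the order of
\[
\Gal(E_\fQ/L_q)=D_q/(D_q\cap H),
\]
so $D_q\cap H$ is open in $D_q(p)$. By Lemma \ref{independence} we have $q\nmid p$, the groups $H$ and $D_q(p)$ are commensurable, and no other prime of $L$ has this last property. This proves (2), and it shows that all the $\beta_n$ vanish at the places not above $q$.

Finally, suppose that $x$ is a unit at every $\fQ\mid q$. The number $k$ of roots of unity of $p$-power order in $E_\fQ$ is finite, and it does not depend on $\fQ\mid q$. By Hensel's lemma $x^k$ is a $p^n$th power in $E_\fQ$ for all $n$. Then $k\beta_n=0$ for all $n$, which is a contradiction. This proves (3).
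\end{proof}

\begin{definition}
In the situation of Proposition \ref{local} we say that $v$ and $q$ are \emph{$p$-linked}. For $q\nmid p$, let $V_p(q)$ be the set of all $v\nmid p$ such that $\ba(D_v)(p)$ and $D_q(p)$ are commensurable.
\end{definition}

The set $V_p(q)$ contains every prime which is $p$-linked to $q$. Writing $\ba$ also for the induced map $Y_K\to Y_L$, we have
\begin{equation}\label{proportional}
\ba(y_v)\in\Q_p^\times\cdot y_q\qquad\text{for all }v\in V_p(q).
\end{equation}

\subsection{Existence of linked primes}
The idea of producing such primes by counting Kummer extensions is due to Uchida \cite{Uc}. What we need is a bound which is uniform in $p$ and in a twisting character.

\begin{proposition}\label{covering}
Let $\theta:A_L\to\bar\Q_p^\times$ be a character of finite order. All but finitely many primes $q\nmid p$ with $\theta(D_q)=1$ are $p$-linked to a prime $v$ such that $\theta\circ\ba=\eta_p$ on $D_v$. If $\eta_p$ has finite order, there are at most $2d$ exceptions.
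\end{proposition}
\begin{proof}
Let $E/L$ be the extension cut out by $\theta$, and let $\Phi/\Q_p$ be a finite extension containing the values of $\theta$. A prime $q$ as in the statement splits completely in $E$. So there is an element $x_q\in\cO_E[1/q]^\times\otimes\Phi$ with nonzero divisor on which $A_L$ acts by $\theta$. The Kummer classes of the $x_q$ are linearly independent in $H^1(L,\Phi(\chi_{L,p}\theta^{-1}))$. As the coefficients are abelian, these classes are inflated from $\cG_L$.

Restriction to an open subgroup and inflation are both injective on $H^1$ with these coefficients. Pulling back along $\alpha$, we therefore obtain linearly independent classes
\[
c_q\in H^1(K,\Phi(\chi_{K,p}\,\xi)),\qquad\text{where }\xi=\eta_p\cdot(\theta\circ\ba)^{-1}.
\]
Let $v\nmid p$ and extend $w_v$ linearly. The restriction of $c_q$ to $J_v'$ is $w_v(x_q)t_v$. Since $J_v/J_v'$ has finite $p$-primary part, $c_q$ is unramified at $v$ if $w_v(x_q)=0$. If $w_v(x_q)\neq0$, then $v$ is $p$-linked to $q$ by Proposition \ref{local}(3), and $\theta\circ\ba=\eta_p$ on $D_v$ by \eqref{equivariance}.

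Hence $c_q$ is unramified outside $p$ for every exceptional $q$. The character $\xi$ is ramified at finitely many primes, so the classes unramified outside $p$ form a space of finite dimension. If $\eta_p$ has finite order, let $K'/K$ be the extension cut out by $\xi$. By Kummer theory this space then embeds in the $\xi^{-1}$-eigenspace of $\cO_{K'}[1/p]^\times\otimes\Phi$. By Dirichlet's theorem the dimension of that eigenspace is at most the number of places of $K$ above $p$ and $\infty$, which is at most $2d$.
\end{proof}

\begin{corollary}\label{constantone}
If $\lambda_{L,p}\circ\ba\in\Q_p\cdot\lambda_{K,p}$, then $\lambda_{L,p}\circ\ba=\lambda_{K,p}$.
\end{corollary}
\begin{proof}
Proposition \ref{covering} with $\theta=1$ gives a prime $v$ with $w_v\neq0$. By Proposition \ref{local}(1) the two maps agree on $D_v$, where $\lambda_{K,p}$ is nonzero.
\end{proof}

\subsection{An integral refinement}
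At the end of the proof we shall need an inclusion in place of a commensurability.

\begin{proposition}\label{integral}
Let $v\nmid p$ be a prime at which $\eta_p$ is unramified. Suppose that $\theta\circ\ba$ is ramified at $v$ for some character $\theta$ of $A_L$ of order $p$. Then $v$ is $p$-linked to a prime $q$, and $\ba(D_v)(p)\subset D_q$.
\end{proposition}
\begin{proof}
The group $\ba(I_v)$ fixes $\mu_{p^\infty}$, because $\eta_p$ and $\chi_{K,p}$ are unramified at $v$. Suppose that it also fixes $x\in(L^{\ab})^\times$. Then the action of $\alpha(J_v)$ on the $p$-power roots of $x$ is given by a homomorphism $J_v\to\Z_p$. This homomorphism is a multiple of $t_v$, hence it equals $w_v(x)t_v$. In particular $w_v(x)\in\Z_p$.

For a character $\vartheta$ of $A_L$ of order $p^n$, choose $x_\vartheta\in L(\mu_{p^n})^\times$ such that $x_\vartheta^{1/p^n}$ generates the extension of $L(\mu_{p^n})$ cut out by $\vartheta$. By the previous paragraph, $\vartheta\circ\ba$ is unramified at $v$ if and only if $w_v(x_\vartheta)\in p^n\Z_p$. Thus
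\begin{equation}\label{unit}
w_v(x_\theta)\in\Z_p^\times,
\end{equation}
and $v$ is $p$-linked to some $q$. If $\vartheta$ is unramified at $q$, we may choose $x_\vartheta$ to be a unit above $q$, and then $w_v(x_\vartheta)=0$. It follows that $\ba(I_v)(p)\subset I_q$.

Now suppose that $\gamma=\ba(g)\notin D_q$ for some $g\in D_v(p)$. Choose $\vartheta$ of $p$-power order with $\vartheta(D_q)=1$ and $\vartheta(\gamma)\neq1$. Let $E$ be the compositum of $L(\mu_p)$ and the field cut out by $\vartheta$. It is fixed by $\ba(I_v)$, so $w_v(E^\times)\subset\Z_p$. The element $\gamma$ fixes $L(\mu_p)$ and generates a subgroup of $\Gal(E/L)$ of order $p^a>1$, which permutes the primes above $q$ freely. By weak approximation we can write
\[
x_\theta=u\cdot\prod_{i=0}^{p^a-1}\gamma^i(y),
\]
where $y,u\in E^\times$ and $u$ is a unit above $q$. Since $\eta_p(g)\equiv1\pmod p$, we get from \eqref{equivariance} that
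\[
w_v(x_\theta)=w_v(y)\sum_{i=0}^{p^a-1}\eta_p(g)^i\in p\Z_p .
\]
This contradicts \eqref{unit}.
\end{proof}

\section{Construction of the embedding}\label{SectionEmbedding}

We keep the notation of \S\ref{SectionLinked}, but now $p$ varies. Throughout this section we suppose that:
\begin{enumerate}
\item[(B1)] $\lambda_{L,p}\circ\ba=\lambda_{K,p}$ for every $p$, so that every $\eta_p$ has finite order;
\item[(B2)] there is an integer $b\geq1$ such that, for every $p$, we have $\#V_p(q)\leq b$ for all but at most $b$ primes $q\nmid p$ of degree one.
\end{enumerate}
Under these hypotheses we prove that $\ba$ comes from an embedding. They will be verified in the following sections. Put $N=(2b)!$.

\subsection{Comparison of the primary parts}
We use the following standard fact twice.

\begin{lemma}\label{graph}
Consider a directed graph without loops on $n$ vertices, in which at most $k$ arrows leave each vertex. There is a set of at least $n/(2k+1)$ vertices with no arrow between them.
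\end{lemma}
\begin{proof}
Every nonempty subgraph has a vertex with at most $2k$ neighbours. By induction the graph can be properly coloured with $2k+1$ colours.
\end{proof}

The counting in the next proof is a variant of B.~H.~Neumann's lemma on coverings of a group by cosets \cite{BHN}.

\begin{proposition}\label{coupling}
Put $C=4d(2b+1)+b$. For every $p$, all but at most $C$ primes $q\nmid p$ of degree one admit a prime $v\nmid p$ such that
\begin{equation}\label{coupled}
\eta_p(D_v)^N=1\qquad\text{and}\qquad\ba(D_v)^N\subset D_q\cdot A_L(p).
\end{equation}
\end{proposition}
\begin{proof}
For a closed subgroup $B\subset A_L$, write $B'$ for its image in $A'=A_L/A_L(p)$. Let $Q_0$ be a finite set of primes $q\nmid p$ with $\#V_p(q)\leq b$ for which no $v\nmid p$ satisfies \eqref{coupled}. By (B2) it suffices to prove that $\#Q_0\leq4d(2b+1)$.

The product $\prod_{q\in Q_0}D_q'$ is direct. Consider the pairs $(q,v)$, with $q\in Q_0$ and $v\in V_p(q)$, such that $(\ba(D_v)')^N$ is contained in this product but not in $D_q'$. For each such pair, draw one arrow from $q$ to some $q_1\neq q$ such that $(\ba(D_v)')^N$ has nontrivial projection to $D_{q_1}'$. Lemma \ref{graph} gives a subset $Q\subset Q_0$ containing no arrow, with $\#Q\geq\#Q_0/(2b+1)$. Put $D_Q'=\prod_{q\in Q}D_q'$. For $q\in Q$ and $v\in V_p(q)$ we then have
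\begin{equation}\label{separation}
(\ba(D_v)')^N\subset D_Q'\quad\Longrightarrow\quad(\ba(D_v)')^N\subset D_q' .
\end{equation}

Let $\Theta$ be the group of characters of finite order of $A'/D_Q'$ with values in $\bar\Q_p^\times$. For $q\in Q$ and $v\in V_p(q)$ put
\[
\Theta_v=\{\theta\in\Theta:\ \theta\circ\ba=\eta_p\text{ on }D_v\}.
\]
If $\Theta_v$ is not empty, it is a coset of the annihilator of $\ba(D_v)$ in $\Theta$. We claim that this annihilator then has index greater than $2b$, possibly infinite. Otherwise the image of $D_v$ in $A'/D_Q'$ has order at most $2b$, so it is killed by $N$. The existence of some $\theta\in\Theta_v$ then gives the first condition in \eqref{coupled}, and \eqref{separation} gives the second. This is impossible since $q\in Q_0$.

Choose a finite subgroup $\Theta_0\subset\Theta$ which meets each of these finitely many annihilators in a subgroup of index greater than $2b$. For each $q\in Q$, the union of the $\Theta_v$ with $v\in V_p(q)$ contains less than half of $\Theta_0$. By double counting, some $\theta\in\Theta_0$ lies outside this union for at least half of the primes $q\in Q$. All these primes are exceptions in Proposition \ref{covering}, so $\#Q\leq4d$.
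\end{proof}

\subsection{Residue characteristics}
We now exploit the fact that $C$ and $N$ do not depend on $p$. The auxiliary primes are chosen as in the solution of the support problem \cite{CRS}.

\begin{proposition}\label{residue}
For all but finitely many primes $q$ of degree one there is a prime $v$ of the same residue characteristic such that $\ba(D_v)^N\subset D_q$.
\end{proposition}
\begin{proof}
Suppose that there are infinitely many exceptions. By (B2), infinitely many of them have distinct odd residue characteristics and satisfy $\#V_2(q)\leq b$. For these, let $W(q)$ be the union of $V_2(q)$ and the set of primes of $K$ above $2$. Draw an arrow from $q$ to $q_1\neq q$ if some prime in $W(q)$ has the same residue characteristic as $q_1$. At most $b+d$ arrows leave each vertex, so by Lemma \ref{graph} we can find exceptions $q_0,\dots,q_C$ with no arrow between them. Let $\ell_i$ be the residue characteristic of $q_i$. There is then a finite set $R$ of prime numbers, disjoint from $\{\ell_0,\dots,\ell_C\}$, such that the residue characteristic of any $v\in W(q_i)$ lies in $R\cup\{\ell_i\}$.

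Fix a prime $s>Nd$. Distinct prime numbers are independent in $\Q(\mu_s)^\times$ modulo $s$th powers. By Chebotarev's theorem there are infinitely many primes $p\equiv1\pmod s$ modulo which every $\ell_i$ is a nonzero $s$th power and no element of $R$ is an $s$th power.

Let $p$ be such a prime. By Proposition \ref{coupling} there are an index $i$ and a prime $v\nmid p$ which satisfy \eqref{coupled} with $q=q_i$. As $p$ is odd, we have $\ba(D_v)(2)^N\subset D_{q_i}(2)$. The left-hand side is infinite by (B1) and the right-hand side has rank one, so $v\in W(q_i)$. Let $g\in D_v$ be a Frobenius element. By \eqref{coupled},
\[
(\Norm v)^N=\chi_{K,p}(g)^N=\chi_{L,p}(\ba(g)^N)\in\chi_{L,p}(D_{q_i})\cdot(1+p\Z_p).
\]
So $(\Norm v)^N$ is congruent modulo $p$ to a power of $\ell_i$, hence to an $s$th power. Write $\Norm v=\ell^f$. Since $s\nmid fN$, the prime $\ell$ is an $s$th power modulo $p$. Therefore $\ell\notin R$, that is, $\ell=\ell_i$.

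There are only finitely many pairs $(i,v)$ with $v\in W(q_i)$, so the same pair occurs for two different primes $p$ and $p'$. For this pair,
\[
\ba(D_v)^N\subset D_{q_i}A_L(p)\cap D_{q_i}A_L(p')=D_{q_i}.
\]
Thus $q_i$ is not an exception, which is a contradiction.
\end{proof}

\subsection{The embedding}
We first obtain it up to an error of finite exponent.

\begin{proposition}\label{almost}
There is an embedding $j:L\hookrightarrow K$ such that the homomorphism $\varepsilon=\ba\cdot(j^*)^{-1}:A_K\to A_L$ satisfies $\varepsilon^n=1$ for some $n\geq1$.
\end{proposition}
\begin{proof}
Let $F/\Q$ be a finite Galois extension in which $K$ and $L$ embed, and fix $\iota:L\hookrightarrow F$. For each $\tau:K\hookrightarrow F$ consider the homomorphism
\[
\delta_\tau:A_F\longrightarrow A_L,\qquad\delta_\tau(g)=\ba(\tau^*g)^N\,(\iota^*g)^{-N}.
\]
By (B1) we have $\lambda_{L,p}\circ\delta_\tau=0$ for all $p$.

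We claim that the kernels of the $\delta_\tau$ cover $A_F$. If not, there are $g\in A_F$ and a finite quotient $\bar A$ of $A_L$ in which every $\delta_\tau(g)$ is nontrivial. By Chebotarev's theorem we may take $g\in D_\fP$, where $\fP$ lies above an arbitrarily large prime $\ell$ which splits completely in $F$. Put $q=\iota^{-1}\fP$ and let $v$ be given by Proposition \ref{residue}. Then $v=\tau^{-1}\fP$ for some $\tau$, and so $\delta_\tau(g)\in D_q$. For $p\neq\ell$, the map $\lambda_{L,p}$ is injective on the $p$-primary part of $D_q/I_q$. Hence $\delta_\tau(g)\in I_q\cdot A_L(\ell)$. This group has trivial image in $\bar A$ when $\ell$ is large, which proves the claim.

The kernels are closed and finite in number, so one of them is open. For the corresponding $\tau$ we have $(\ba\circ\tau^*)^m=(\iota^*)^m$ for some $m\geq1$. If $\sigma\in\Gal(F/\tau K)$, then $\tau^*\circ\sigma^*=\tau^*$, and hence $((\sigma\iota)^*)^m=(\iota^*)^m$. Lemma \ref{uniqueness} gives $\sigma\iota=\iota$. So $\iota=\tau j$ for an embedding $j:L\hookrightarrow K$. Finally, $\varepsilon^m$ is trivial on the open subgroup $\tau^*(A_F)$ of $A_K$.
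\end{proof}

\begin{theorem}\label{criterion}
Assume (B1) and (B2). There is a unique embedding $j:L\hookrightarrow K$ such that $\ba=j^*$.
\end{theorem}
\begin{proof}
Uniqueness is Lemma \ref{uniqueness}. Let $j$ and $\varepsilon$ be as in Proposition \ref{almost}. Fix $p$, and let $\varepsilon_p$ be the component of $\varepsilon$ in $A_L(p)$. It is killed by some $p^e$, and we must show that it is trivial.

Let $v\nmid p$ be a prime of degree one at which $\eta_p$ is unramified, and put $q=j^{-1}v$. Suppose that
\begin{equation}\label{ramified}
\theta\circ\ba\text{ is ramified at $v$ for some character $\theta$ of $A_L$ of order $p$.}
\end{equation}
The groups $\ba(D_v)(p)$ and $D_q(p)$ have the same $p^e$th powers, so the prime given by Proposition \ref{integral} is $q$. Hence $\varepsilon_p(D_v)\subset D_q$. As $D_q/I_q$ is torsion-free, we even have
\begin{equation}\label{ininertia}
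\varepsilon_p(D_v)\subset I_q .
\end{equation}
Note that $I_q$ has trivial image in any given finite quotient of $A_L$ for almost all $q$.

Suppose first that $\Norm v\equiv1\pmod{p^{e+1}}$. By the Grunwald--Wang theorem there is a character $\theta_1$ of $A_L$ of order $p^{e+1}$ which is totally ramified at $q$. For $\theta=\theta_1^{p^e}$ we have $\theta\circ\ba=\theta\circ j^*$, so \eqref{ramified} holds. By \eqref{ininertia} and Chebotarev's theorem, $\varepsilon_p$ factors through $\Gal(K(\mu_{p^{e+1}})/K)$. In particular it is unramified outside $p$.

Now suppose only that $\Norm v\equiv1\pmod p$. There is a character $\theta$ of order $p$ which is ramified at $q$. It satisfies \eqref{ramified} because $\varepsilon_p$ is unramified at $v$. The same argument shows that $\varepsilon_p$ factors through $\Gal(K(\mu_p)/K)$. This group has order prime to $p$, so $\varepsilon_p=1$.
\end{proof}

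\begin{remark}\label{sharp}
One cannot conclude that $\alpha$ itself comes from a map of fields. Write $M=M(p)\times M'$. Then $\cG_L$ is the fibre product of $\cG_L/M'$ and $\cG_L/M(p)$ over $A_L$. Conjugating the first factor alone by some $\gamma\notin M$ gives an automorphism $\alpha$ with $\ba=\mathrm{id}$. If it came from a field automorphism, it would be inner by Lemma \ref{uniqueness}. This is impossible, because $A_L$ acts faithfully on $M(\ell)=\Hom((L^{\ab})^\times,\Z_\ell(1))$ for every $\ell$. Indeed, $M(\ell)$ contains a nonzero multiple of each valuation of $L^{\ab}$ not above $\ell$, so an element acting trivially lies in $D_q$ for all $q\nmid\ell$.
\end{remark}

\section{The case of homomorphisms compatible with the cyclotomic characters}\label{SectionA1}

Here $K$ and $L$ are arbitrary, and we prove Theorem \ref{main1} under its first hypothesis.

\begin{proposition}\label{fibresA1}
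Assume (A1). Then every $v\in V_p(q)$ has the same residue characteristic as $q$.
\end{proposition}
\begin{proof}
Let $\ell$ and $\ell'$ be the residue characteristics of $v$ and $q$, and identify $\hat\Z^\times$ with $A_\Q$. By (A1), the groups $\chi_K(D_v(p))$ and $\chi_L(D_q(p))$ are commensurable. They are open in the infinite subgroups $D_\ell(p)$ and $D_{\ell'}(p)$ of $A_\Q$, respectively. Lemma \ref{independence} for the field $\Q$ gives $\ell=\ell'$.
\end{proof}

\begin{corollary}
Theorem \ref{main1} holds under (A1).
\end{corollary}
\begin{proof}
Hypothesis (B1) is clear, and (B2) holds with $b=d$ by Proposition \ref{fibresA1}. Apply Theorem \ref{criterion}.
\end{proof}

\section{The case of fields with a complex place}\label{SectionComplex}

Assume from now on that $L$ has a complex place, so that $\dim Y_L\geq2$ for every $p$. We show that (B2) then holds for every $\alpha$, and afterwards we turn to (B1).

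\subsection{Bounding the fibres}

\begin{proposition}\label{fibresA2}
Hypothesis (B2) holds, with $b$ depending only on $K$ and $L$.
\end{proposition}
\begin{proof}
Let $t$ be the number of types of primes of $K$, and put $b=t\cdot\max(d,[L:\Q])^3$. Fix $p$, and let $q\nmid p$ be a prime of degree one with $\#V_p(q)>b$. More than $d^3$ primes in $V_p(q)$ have the same type $U$. By Proposition \ref{span} and \eqref{proportional}, $\ba(Z_U)$ is the line spanned by $y_q$. For a given $U$, at most $[L:\Q]^3$ primes $q$ of degree one have this property. Otherwise Proposition \ref{span}, applied to $L$, would show that this line is all of $Y_L$. So there are at most $b$ such primes $q$.
\end{proof}

\begin{corollary}
Theorem \ref{main1} holds under (A2).
\end{corollary}
\begin{proof}
Hypothesis (B1) follows from Corollary \ref{constantone}, and (B2) is Proposition \ref{fibresA2}. Apply Theorem \ref{criterion}.
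\end{proof}

\subsection{Automatic compatibility}
Let $\alpha$ be an arbitrary open homomorphism and fix $p$. Consider the linear form
\[
f=\lambda_{L,p}\circ\ba-\lambda_{K,p}
\]
on $Y_K$, and let $S$ be the set of primes $v\nmid p$ with $w_v\neq0$. We record three facts.
\begin{enumerate}
\item[(i)] We have $f(y_v)=0$ for all $v\in S$, by Proposition \ref{local}(1).
\item[(ii)] Almost every $q$ is $p$-linked to some $v\in S$, by Proposition \ref{covering} with $\theta=1$. In that case $y_q$ is a nonzero multiple of $\ba(y_v)$.
\item[(iii)] If $f\neq0$, only finitely many $v\in S$ have type $\Q^{\Sigma_K}$, by (i) and Proposition \ref{span}.
\end{enumerate}

\begin{proposition}\label{automatic12}
In cases (1) and (2) of Theorem \ref{main2} we have $f=0$.
\end{proposition}
\begin{proof}
By (i) and (ii), $\ba$ maps $\ker f$ onto $Y_L$. In case (1) we have $\dim Y_K=\dim Y_L$, so $f=0$.

In case (2), the quotient of $\Q^{\Sigma_K}$ by the line $U_0=\Q\cdot(1,\dots,1)$ is an irreducible representation of $G_\Q$ over $\Q$. For a doubly transitive action this is standard. If $d$ is prime, it holds because some element acts as a $d$-cycle. So the only possible types are $U_0$ and $\Q^{\Sigma_K}$. If $f\neq0$, then by (ii), (iii) and Proposition \ref{span} almost all the $y_q$ lie in $\ba(Z_{U_0})$. This space has dimension at most one, while these $y_q$ span $Y_L$. This is a contradiction.
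\end{proof}

Statement (S) is also used to control residue characteristics in \cite{Pp}, for isomorphisms of maximal pro-$p$ Galois groups.

\begin{proposition}\label{automatic3}
If (S) holds, then $f=0$.
\end{proposition}
\begin{proof}
Suppose that $f\neq0$. Consider the primes $q$ of degree one whose residue characteristic splits completely in $K$. By (ii) and (iii), almost all of them are $p$-linked to a prime $v$ which is not of degree one, and which therefore has a different residue characteristic. Distinct primes $q$ give distinct primes $v$. We can thus choose an infinite sequence of $p$-linked pairs $(v_i,q_i)$, with $q_i$ of degree one, such that the residue characteristics of $v_1,q_1,v_2,q_2,\dots$ are all distinct.

Put $f_1=\lambda_{L,p}$, and choose a linear form $f_2$ on $Y_L$ independent of $f_1$. Let $\Omega\subset\bar\Q_p$ be the field generated over $\Q$ by the coefficients of the four linear forms $f_k\circ\rec$ on $\bar\Q_p^{\Sigma_L}$ and $f_k\circ\ba\circ\rec$ on $\bar\Q_p^{\Sigma_K}$, for $k=1,2$. It has finite transcendence degree $r$. Take $n>r$, and let $P$ be the field generated over $\Q$ by the coordinates of $\Log\pi_{v_1},\dots,\Log\pi_{v_n}$.

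For $i\leq n$, the linear form
\[
f_1(\ba y_{v_i})\,f_2-f_2(\ba y_{v_i})\,f_1
\]
is nonzero, since $f_1(\ba y_{v_i})=\log_p\Norm v_i\neq0$. It vanishes on $y_{q_i}$ by \eqref{proportional}. By \eqref{cft}, this gives a nontrivial linear relation with coefficients in $\Omega P$ among the coordinates of $\Log\pi_{q_i}$. So the $n[L:\Q]$ coordinates of $\Log\pi_{q_1},\dots,\Log\pi_{q_n}$ generate an extension of $\Omega P$ of transcendence degree at most $n[L:\Q]-n$.

On the other hand, the $q_i$ have degree one and all the residue characteristics are distinct. Looking at divisors, we see that these coordinates are linearly independent over $\Q$ modulo the span of the coordinates of the $\Log\pi_{v_i}$. By (S) they are algebraically independent over $P$. The transcendence degree above is therefore at least $n[L:\Q]-r$, which contradicts $n>r$.
\end{proof}

\begin{corollary}
Theorem \ref{main2} holds.
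\end{corollary}
\begin{proof}
Propositions \ref{automatic12} and \ref{automatic3} give (B1), and Proposition \ref{fibresA2} gives (B2). Apply Theorem \ref{criterion}.
\end{proof}

\begin{thebibliography}{BHN}

\bibitem[AS]{AS} A.~Angelakis and P.~Stevenhagen, \emph{Imaginary quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open Book Ser.\ \textbf{1} (2013), 21--39.

\bibitem[AT]{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem[BHN]{BHN} B.~H.~Neumann, \emph{Groups covered by finitely many cosets}, Publ.\ Math.\ Debrecen \textbf{3} (1954), 227--242.

\bibitem[CRS]{CRS} C.~Corrales-Rodrig\'a\~nez and R.~Schoof, \emph{The support problem and its elliptic analogue}, J.\ Number Theory \textbf{64} (1997), 276--290.

\bibitem[CS]{CS} A.~Corato and M.~Sa\"idi, \emph{The $m$-step solvable Hom-form of birational anabelian geometry for number fields}, arXiv:2307.07834.

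\bibitem[Em]{Em} M.~Emsalem, \emph{Places totalement d\'ecompos\'ees dans des $\Z_p$-extensions d'un corps de nombres}, in Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989.

\bibitem[Fe]{Fe} P.~Feng, \emph{Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.

\bibitem[Ho]{Ho} Y.~Hoshi, \emph{Homomorphisms of global solvably closed Galois groups compatible with cyclotomic characters}, RIMS preprint 1955, 2021.

\bibitem[Ma]{Ma} Y.~Mao, \emph{Open homomorphisms between $m$-step solvable Galois groups of number fields}, arXiv:2611.24495.

\bibitem[MS]{MS} Y.~Mao and M.~Sa\"idi, \emph{Open homomorphisms between $m$-step solvable Galois groups compatible with the cyclotomic characters}, arXiv:2512.13312.

\bibitem[Ne]{Ne} J.~Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent.\ Math.\ \textbf{6} (1969), 296--314.

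\bibitem[OAI]{OAI} OpenAI, \emph{Open homomorphisms of global solvably closed Galois groups}, preprint, October 2026, github.com/openai/math.

\bibitem[Pp]{Pp} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem[ST]{ST} M.~Sa\"idi and A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, J.\ Reine Angew.\ Math.\ \textbf{789} (2022), 153--186.

\bibitem[Uc]{Uc} K.~Uchida, \emph{Homomorphisms of Galois groups of solvably closed Galois extensions}, J.\ Math.\ Soc.\ Japan \textbf{33} (1981), 595--604.

\bibitem[Wa]{Wa} M.~Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent.\ Math.\ \textbf{63} (1981), 97--127.

\end{thebibliography}

\end{document}
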